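\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\calclayout

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\wl}{wl}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\newcommand{\kk}{\Bbbk}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fs}{\mathfrak{s}}
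\newcommand{\fg}{\mathfrak{g}}

\title{Non-Existence of Exact Borel Subalgebras of Schur Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of König, Külshammer and Ovsienko \cite{KKO}, every quasi-hereditary algebra acquires an exact Borel subalgebra after passing to a suitable Morita equivalent algebra. That theorem left open the older question of whether Schur algebras themselves have exact Borel subalgebras.\\
We show that in general they do not. In every positive characteristic and for every $n\geq 3$, only finitely many of the Schur algebras $S(n,r)$ have an exact Borel subalgebra, whereas $S(2,r)$ always has one. The same finiteness holds for the generalized Schur algebras of any almost simple group of rank at least two. The proof rests on a characterization of the rational modules whose Frobenius twists are quotients of modules with Weyl filtrations of bounded length. We also settle the corresponding question for category $\cO$: the basic algebra of a block has an exact Borel subalgebra if and only if all Verma modules in the block are multiplicity free.
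\end{abstract}

\maketitle

\section{Introduction}

Let $\fg$ be a complex semisimple Lie algebra with Borel subalgebra $\mathfrak b$. By the Poincaré--Birkhoff--Witt theorem, induction from $\mathfrak b$ to $\fg$ is exact, and it takes one-dimensional modules to Verma modules. For a semisimple algebraic group, Weyl modules are likewise obtained from characters of a Borel subgroup, but the functor involved is not exact. Verma modules and Weyl modules are both standard modules over quasi-hereditary algebras in the sense of Cline, Parshall and Scott \cite{CPS}, namely over the algebras of blocks of category $\cO$ and over Donkin's generalized Schur algebras $S(G,\pi)$ \cite{Donkin}. The latter include the classical Schur algebras $S(n,r)$.

König \cite{Koenig} defined an exact Borel subalgebra of a quasi-hereditary algebra to be a directed subalgebra from which induction is exact and takes the simple modules to the standard modules. Up to Morita equivalence, these subalgebras are now well understood. König, Külshammer and Ovsienko \cite{KKO} proved that every Morita class contains an algebra with a basic regular exact Borel subalgebra. Conde \cite{Conde} and Külshammer and Miemietz \cite{KM} showed that this pair is unique up to isomorphism, and Rodriguez Rasmussen \cite{RR} showed that the subalgebra is unique up to conjugation.

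Having an exact Borel subalgebra is not a Morita invariant, however, and these results do not decide the matter for the two motivating families:
\begin{enumerate}
\item Do Schur algebras have exact Borel subalgebras?
\item Do the basic algebras of the blocks of category $\cO$ have exact Borel subalgebras?
\end{enumerate}
Exact Borel subalgebras were constructed for certain Morita representatives of the blocks of $\cO$ in \cite{Koenig}, and for algebras attached to Frobenius kernels by Parshall, Scott and Wang \cite{PSW}. Positive results on (1) and (2) were claimed in the appendix to \cite{Koenig} and in \cite{Koenig99}. As explained in the introduction of \cite{KKO}, the proofs are incomplete, and existence for Schur algebras had resisted considerable effort. Question (2) is recorded as open by Conde and Külshammer \cite[Section 1]{CK}. The numerical criteria of \cite{Conde} concern regular exact Borel subalgebras only.

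Our main result answers the first question in the negative.

\begin{theorem*}(Theorem \ref{thm_main} and Proposition \ref{prop_rankone})\\
Let $G$ be a simply connected almost simple algebraic group of rank at least two over an algebraically closed field of characteristic $p>0$. Then only finitely many of the generalized Schur algebras $S(G,\pi)$ have an exact Borel subalgebra, and the same holds for their basic algebras. In particular, for $n\geq 3$ the Schur algebra $S(n,r)$ has no exact Borel subalgebra once $r$ is sufficiently large. On the other hand, $S(2,r)$ has an exact Borel subalgebra for every $r$.
\end{theorem*}

There is no restriction on $p$, and the subalgebras are not assumed to be regular, basic or strong. By \cite[Theorem 4.1]{CDK}, the algebras excluded by the theorem have no triangular (Reedy) decomposition either.

The obstruction is easy to describe. For a $G$-module $M$, let $\wl(M)$ be the least number of factors in a Weyl filtration of a module surjecting onto $M$. If $S(G,\pi)$ has an exact Borel subalgebra, then $\wl(M)\leq \dim M$ for all its modules $M$. The Frobenius twists $M^{(t)}$ of a module all have the same dimension, so it suffices to find a module for which $\wl(M^{(t)})$ is unbounded. We determine all such modules.

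\begin{theorem*}(Theorem \ref{thm_twists})\\
Let $G$ be a simply connected semisimple group in characteristic $p>0$, let $\BB$ be the Borel subgroup corresponding to the positive roots, and let $M$ be a finite-dimensional $G$-module. If $M$ is generated by a $\BB$-submodule all of whose weights are dominant, then $\wl(M^{(t)})\leq\dim M$ for all $t$. Otherwise, $\wl(M^{(t)})\to\infty$ as $t\to\infty$.
\end{theorem*}

The first assertion is immediate from Kempf's vanishing theorem, and the second may be viewed as an asymptotic converse. To prove it, we construct products of degree one cohomology classes of $\BB$ whose action on any Weyl module factors through a bounded neighbourhood of the highest weight. Multiplying several such products, we obtain a class with a similar property for all Weyl filtrations of a given length. If the factors are twisted by widely separated powers of the Frobenius, this class is non-zero on a Frobenius kernel, and so it acts non-trivially on $M^{(t)}$ for large $t$. Comparing these two facts produces a $\BB$-submodule with dominant weights.

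The bound on $r$ in the main theorem depends on $n$. The same method shows that existence also fails in the range $n\geq r$, where Schur algebras are most closely related to symmetric groups.

\begin{theorem*}(Theorem \ref{thm_stable})\\
Let $r=(p+1)p^t$ with $t$ sufficiently large, and let $n\geq r$ satisfy $n\equiv p+1 \pmod{r!}$. Then in characteristic $p$ the algebra $S(n,r)$, with the dominance order, has no exact Borel subalgebra.
\end{theorem*}

Finally, a separate and shorter argument gives a complete answer to the second question.

\begin{theorem*}(Theorem \ref{thm_O})\\
The basic algebra of a block of category $\cO$ has an exact Borel subalgebra if and only if every Verma module in the block is multiplicity free. For the principal block, this holds if and only if all simple factors of $\fg$ have rank at most two.
\end{theorem*}

Thus the existence statement for category $\cO$ in \cite{Koenig99} fails already for $\mathfrak{sl}_4$.

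The article is organized in the following way. Section \ref{sec_notation} fixes notation, and Section \ref{sec_prelim} collects what we need about exact Borel subalgebras and Weyl modules. In Section \ref{sec_classes} we construct the cohomology classes mentioned above, and in Section \ref{sec_twists} we apply them to Frobenius twists. The main result is proved in Section \ref{sec_main}, and the range $n\geq r$ is treated in Section \ref{sec_stable}. Section \ref{sec_O}, on category $\cO$, depends only on Section \ref{sec_prelim}.

\section{Notation}\label{sec_notation}

We work over an algebraically closed field $\kk$, which has characteristic $p>0$ whenever algebraic groups are involved. Modules over algebras and over group schemes are finite-dimensional left modules, and in the latter case they are rational.

We denote by $G$ a non-trivial simply connected semisimple group, by $T$ a maximal torus and by $\BB=TU$ a Borel subgroup. The roots of the unipotent radical $U$ are the \emph{positive} roots $\Phi^+$. We put $d=|\Phi^+|$ and let $h$ be the largest height of a root. The set of dominant weights is $\Lambda^+$, and $\leq$ is the dominance order. Distances between weights are measured in the norm
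\[
\Big\|\sum_{\alpha\text{ simple}}c_\alpha\alpha\Big\|=\sum_{\alpha\text{ simple}}|c_\alpha|\qquad (c_\alpha\in\mathbb{Q}).
\]
We have $|\langle\xi,\alpha^\vee\rangle|\leq 3\|\xi\|$ for every simple root $\alpha$. Hence
\begin{equation}\label{eq_distance}
\text{if a weight $\xi$ is not dominant, then $p^t\xi$ has distance at least $p^t/3$ from $\Lambda^+$.}
\end{equation}

We write $\wt(N)$ for the set of weights of a module $N$, and $\kk_\xi$ for the one-dimensional $\BB$-module of weight $\xi$. The bounded derived category of $\BB$-modules is $D^b(\BB)$. The Frobenius endomorphism is $F$, the kernel of $F^m$ on $U$ is $U_m$, and the pullback of a module $M$ along $F^t$ is $M^{(t)}$. Since $F$ is surjective on $\BB$, the $\BB$-submodules of $M^{(t)}$ are exactly the twists of the $\BB$-submodules of $M$.

\section{Preliminaries}\label{sec_prelim}

\subsection{Exact Borel subalgebras}
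Let $(A,\leq)$ be a quasi-hereditary algebra with simple modules $L(\lambda)$ and standard modules $\Delta(\lambda)$.

\begin{definition}\cite{Koenig}
A unital subalgebra $B\subseteq A$ is an exact Borel subalgebra if its simple modules $L_B(\lambda)$ can be indexed by the same set as those of $A$ in such a way that
\begin{enumerate}
\item the functor $A\otimes_B-$ is exact,
\item $A\otimes_BL_B(\lambda)\cong\Delta(\lambda)$ for all $\lambda$, and
\item $B$ is directed, that is, the radical of the projective cover $P_B(\lambda)$ of $L_B(\lambda)$ has only composition factors $L_B(\mu)$ with $\mu>\lambda$.
\end{enumerate}
\end{definition}

We need three elementary observations.

\begin{lemma}\label{lem_cover}
Let $B$ be an exact Borel subalgebra of $A$. Then every $A$-module $M$ is a quotient of a module with a standard filtration in which $\Delta(\lambda)$ occurs $[M:L_B(\lambda)]$ times. This filtration has at most $\dim M$ factors.
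\end{lemma}
\begin{proof}
The multiplication map $A\otimes_BM\to M$ is surjective. Apply $A\otimes_B-$ to a composition series of $M$ over $B$.
\end{proof}

\begin{lemma}\label{lem_triangular}
Let $B$ be an exact Borel subalgebra of $A$. Then $[L(\mu):L_B(\mu)]=1$, and $[L(\mu):L_B(\nu)]=0$ unless $\nu\leq\mu$.
\end{lemma}
\begin{proof}
We have $[L(\mu):L_B(\nu)]=\dim\Hom_A(A\otimes_BP_B(\nu),L(\mu))$. The module $A\otimes_BP_B(\nu)$ surjects onto $\Delta(\nu)$, with kernel filtered by modules $\Delta(\nu')$ with $\nu'>\nu$.
\end{proof}

\begin{lemma}\label{lem_count}
Let $B\subseteq A$ be a subalgebra satisfying (2) and (3), and let $e_\lambda\in B$ be idempotents with $Be_\lambda\cong P_B(\lambda)$. If $\sum_\lambda\dim\Delta(\lambda)\cdot\dim e_\lambda B\leq\dim A$, then $B$ is an exact Borel subalgebra.
\end{lemma}
\begin{proof}
The projective cover of the right $B$-module $A$ contains $e_\lambda B$ with multiplicity $\dim A\otimes_BL_B(\lambda)=\dim\Delta(\lambda)$. By the inequality, this cover is an isomorphism.
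\end{proof}

\subsection{Weyl modules and Schur algebras}
Our reference for algebraic groups is \cite{Jantzen}.

\begin{definition}
A $\BB$-module $N$ is called acyclic if $R^i\ind_\BB^G(N^*)=0$ for all $i>0$. In this case we put $\Delta(N):=(\ind_\BB^GN^*)^*$.
\end{definition}

Acyclic modules are closed under extensions, and $\Delta(-)$ is exact on them. Frobenius reciprocity gives $\Hom_G(\Delta(N),Y)=\Hom_\BB(N,Y)$ for every $G$-module $Y$. For $\nu\in\Lambda^+$, Kempf's vanishing theorem \cite[II.4.5]{Jantzen} says that $\kk_\nu$ is acyclic, and $\Delta(\nu):=\Delta(\kk_\nu)$ is the Weyl module, with simple top $L(\nu)$. Thus a $\BB$-module $N$ with only dominant weights is acyclic, and $\Delta(N)$ has a Weyl filtration with $\dim N$ factors.

Recall that $\Ext^1_G(\Delta(\nu),\Delta(\nu'))=0$ unless $\nu<\nu'$. A Weyl filtration can therefore be reordered so that the factors with highest weight in a given upward closed set form a submodule. Recall also that $L(\nu)$ has $\BB$-socle $\kk_\nu$ and that $L(\nu)^{(t)}\cong L(p^t\nu)$.

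Let $\pi\subseteq\Lambda^+$ be finite and saturated, that is, downward closed. The generalized Schur algebra $S(G,\pi)$ is a quasi-hereditary algebra of dimension $\sum_{\nu\in\pi}(\dim\Delta(\nu))^2$. Its modules are the $G$-modules whose dominant weights lie in $\pi$, with the same underlying vector spaces, and its standard modules are the Weyl modules; see \cite{Donkin} and \cite[II.A]{Jantzen}. The Schur algebra $S(n,r)$, whose modules are the polynomial $\GL_n$-modules of degree $r$, is obtained for $G=\SL_n$ and $\pi=\{\nu\in\Lambda^+:\nu\leq r\varpi_1\}$, where $\varpi_1$ is the highest weight of the natural module.

\begin{definition}
For a $G$-module $M$, we denote by $\wl(M)$ the least number of factors in a Weyl filtration of a $G$-module that surjects onto $M$.
\end{definition}

This number is finite, since projective $S(G,\pi)$-modules have Weyl filtrations.

\section{Cohomology Classes of the Borel Subgroup}\label{sec_classes}

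In this section, we construct classes which annihilate a Weyl module away from its highest weight, and we show that suitable products of them are non-zero.

For a simple root $\alpha$, let $x_\alpha:U\to\mathbb{G}_a$ be the homomorphism given by projection to the root subgroup $U_\alpha$. Let $W_\alpha$ be the $\BB$-module with basis $v_0,v_\alpha$ of weights $0,\alpha$, where $uv_0=v_0+x_\alpha(u)v_\alpha$ for $u\in U$. For $j\geq0$, the exact sequence
\[
0\to\kk_{p^j\alpha}\to W_\alpha^{(j)}\to\kk\to0
\]
defines a morphism $\zeta_{\alpha,j}:\kk\to\kk_{p^j\alpha}[1]$ in $D^b(\BB)$. For $m>j$, we use the same symbol for the resulting class in $H^1(U_m,\kk)$. This class is represented by the cocycle $x_\alpha^{p^j}$, so it is a $\BB$-eigenvector of weight $-p^j\alpha$.

Fix a reduced expression $s_{\alpha_1}\cdots s_{\alpha_d}$ for the longest element of the Weyl group.

\begin{definition}
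A Demazure class is a product
\[
\omega=\zeta_{\alpha_1,j_1}\cdots\zeta_{\alpha_d,j_d}:\kk\to\kk_\chi[d],\qquad \chi=p^{j_1}\alpha_1+\dots+p^{j_d}\alpha_d,
\]
whose exponents satisfy $j_1\leq\dots\leq j_d$.
\end{definition}

The essential feature of the next statement is that the bound does not depend on $N$.

\begin{proposition}\label{prop_local}
Let $\omega:\kk\to\kk_\chi[d]$ be a Demazure class and let $N$ be an acyclic $\BB$-module. Then there is a $\BB$-module $Z$, all of whose weights lie within distance $\|\chi\|$ of $\wt(N)$, and a $\BB$-homomorphism $Z\to\Delta(N)$ such that $\omega\otimes\id_{\Delta(N)}$ factors in $D^b(\BB)$ through the induced map
\[
\kk_\chi\otimes Z[d]\to\kk_\chi\otimes\Delta(N)[d].
\]
\end{proposition}
\begin{proof}
\emph{Step 1: one simple root.} Let $P_\alpha\supseteq\BB$ be the minimal parabolic subgroup attached to a simple root $\alpha$. For a $\BB$-module $V$, let $\cL(V)$ be the associated vector bundle on $P_\alpha/\BB$. Let $Y\subseteq P_\alpha/\BB$ be the scheme-theoretic fibre of $F^j$ over the base point, and let $\cI$ be its ideal sheaf. We define functors on $D^b(\BB)$ by
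\[
I_\alpha(V)=R\Gamma(P_\alpha/\BB,\cL(V)),\qquad J_{\alpha,j}(V)=\Gamma(Y,\cL(V)|_Y).
\]
The scheme $Y$ is a thickening of the base point of length $p^j$. Hence $J_{\alpha,j}$ is an exact functor on modules, and the weights of $J_{\alpha,j}(V)$ are of the form $\xi+a\alpha$ with $\xi\in\wt(V)$ and $0\leq a<p^j$.

As a $\BB$-variety, $P_\alpha/\BB$ is the variety of lines in $W_\alpha$, the base point being $\kk v_\alpha$. The projection $W_\alpha\otimes\cO\to\cO$ maps the tautological line bundle isomorphically onto the ideal sheaf of the base point. Pulling back along $F^j$, we see that the inclusion $\cI\to\cO$ factors $\BB$-equivariantly through $W_\alpha^{(j)}\otimes\cO\to\cO$. Therefore, for $V\in D^b(\BB)$, the first map in the triangle
\[
R\Gamma(P_\alpha/\BB,\cI\otimes\cL(V))\to I_\alpha(V)\to J_{\alpha,j}(V)\to
\]
factors through $W_\alpha^{(j)}\otimes I_\alpha(V)\to I_\alpha(V)$, and so its composite with $\zeta_{\alpha,j}\otimes\id$ vanishes. It follows that
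\begin{equation}\label{eq_rankone}
\zeta_{\alpha,j}\otimes\id_{I_\alpha(V)}\text{ factors through the restriction map }I_\alpha(V)\to J_{\alpha,j}(V).
\end{equation}

For any $\BB$-module $Q$ we have $\cL(Q^{(j)})=(F^j)^*\cL(Q)$, whose restriction to $Y$ is $Q^{(j)}\otimes\cO_Y$. This gives an isomorphism
\begin{equation}\label{eq_tensor}
J_{\alpha,j}(Q^{(j)}\otimes V)\cong Q^{(j)}\otimes J_{\alpha,j}(V),
\end{equation}
natural in $Q$ and $V$. Both sides are exact in each variable, so the isomorphism extends to $Q,V\in D^b(\BB)$.

\emph{Step 2: iteration.} For $1\leq i\leq d$ put
\[
V_i=I_{\alpha_i}\cdots I_{\alpha_d}(N^*),\qquad Z_i=J_{\alpha_i,j_i}\cdots J_{\alpha_d,j_d}(N^*),\qquad\omega_i=\zeta_{\alpha_i,j_i}\cdots\zeta_{\alpha_d,j_d}.
\]
We show by descending induction that $\omega_i\otimes\id_{V_i}$ factors through $Z_i$. For $i=d$ this is \eqref{eq_rankone}. Let $i<d$ and $J=J_{\alpha_i,j_i}$. By \eqref{eq_rankone} and the naturality of $\omega_{i+1}\otimes\id$, the morphism $\omega_i\otimes\id_{V_i}$ factors through $\omega_{i+1}\otimes\id_{J(V_{i+1})}$. Since $j_{i+1},\dots,j_d\geq j_i$, the morphism $\omega_{i+1}$ is a $j_i$-th Frobenius twist. So \eqref{eq_tensor} identifies $\omega_{i+1}\otimes\id_{J(V_{i+1})}$ with $J(\omega_{i+1}\otimes\id_{V_{i+1}})$, which factors through $J(Z_{i+1})=Z_i$.

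\emph{Step 3: conclusion.} Let $\theta:P_{\alpha_1}\times^\BB\dots\times^\BB P_{\alpha_d}/\BB\to G/\BB$ be the Bott--Samelson map. The complex $V_1$ is the complex of derived global sections of the pullback along $\theta$ of the vector bundle on $G/\BB$ associated with $N^*$. One has $R\theta_*\cO=\cO$ by \cite[Theorem 3.3.4]{BK}. Hence $V_1\cong R\ind_\BB^G(N^*)=\Delta(N)^*$ in $D^b(\BB)$. By Step 2, $\omega\otimes\id_{\Delta(N)^*}$ factors through a homomorphism of $\BB$-modules $\Delta(N)^*\to Z_1$. The dual of $\omega\otimes\id_{\Delta(N)^*}$, tensored with $\kk_\chi[d]$, is $\pm\omega\otimes\id_{\Delta(N)}$. Thus $Z=Z_1^*$ has the required properties.
\end{proof}

We call a $\BB$-module $K$ \emph{$s$-small} if it is equipped with a surjection $\varepsilon:K\to\kk$ and all its weights $\gamma$ satisfy $\gamma\geq0$ and $\|\gamma\|\leq s$. The proof of the next lemma is a comparison of $p$-adic digits of the kind used in \cite{CPSvdK}.

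\begin{lemma}\label{lem_nonzero}
Let $K$ be an $s$-small $\BB$-module.
\begin{enumerate}
\item For every $\BB$-module $V$, the weights of $\Ext^a_{U_m}(K,V)$ lie within distance $s+ahp^m$ of $\wt(V)$.
\item Let $\beta_1,\dots,\beta_D$ be simple roots, and let $0\leq j_1<\dots<j_D<m$ satisfy
\begin{equation}\label{eq_gaps}
p^{j_1}\geq2s,\qquad p^{j_{i+1}-j_i}>2Dh\quad(1\leq i<D).
\end{equation}
Then $\zeta_{\beta_1,j_1}\cdots\zeta_{\beta_D,j_D}\cdot\varepsilon\neq0$ in $\Ext^D_{U_m}(K,\kk)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Filtering the Hochschild complex of $U_m$ by powers of the augmentation ideals gives a $T$-equivariant spectral sequence converging to $H^*(U_m,\kk)$. Its first page, graded by total degree, is
\[
\cE^*=\bigotimes_{\beta\in\Phi^+}H^*((U_\beta)_m,\kk).
\]
For $p=2$, this is a polynomial algebra on degree one classes $x_\beta^{p^j}$ of weight $-p^j\beta$, where $0\leq j<m$. For odd $p$, it is the exterior algebra on these classes, tensored with a polynomial algebra on degree two classes of weights $-p^j\beta$, where $1\leq j\leq m$. See \cite[I.4.27 and Chapter I.9]{Jantzen}. In either case, a weight of $\cE^a$ is the negative of a sum of at most $a$ terms $p^j\beta$ with $\beta\in\Phi^+$ and $j\leq m$. Filtering $K$ and $V$ by one-dimensional modules, we obtain (1).

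For (2), put $\chi=\sum_ip^{j_i}\beta_i$. We claim that
\begin{equation}\label{eq_noweight}
-\chi+\gamma\notin\wt(\cE^{D-1})\quad\text{whenever $\gamma\geq0$ and $\|\gamma\|\leq s$.}
\end{equation}
Otherwise, taking heights gives an equation
\[
p^{j_1}+\dots+p^{j_D}-\|\gamma\|=\sum_lp^{a_l}h_l,\qquad a_l\geq 0,\quad 1\leq h_l\leq h,
\]
with fewer than $D$ terms on the right. Fix $i$. The least non-negative residue of the left side modulo $p^{j_i+1}$ is $p^{j_1}+\dots+p^{j_i}-\|\gamma\|\geq p^{j_i}/2$. Hence the terms with $a_l\leq j_i$ add up to at least $p^{j_i}/2$, and one of them satisfies $p^{a_l}\geq p^{j_i}/(2Dh)$. By \eqref{eq_gaps}, this term has $j_{i-1}<a_l\leq j_i$, where $j_0:=-1$. As $i$ varies, we find $D$ different terms. This contradiction proves \eqref{eq_noweight}.

The product of the $\zeta_{\beta_i,j_i}$ is represented by the cocycle $x_{\beta_1}^{p^{j_1}}\otimes\dots\otimes x_{\beta_D}^{p^{j_D}}$ of weight $-\chi$. The class of this cocycle in $\cE^D$ is a product of distinct degree one generators, hence non-zero. By \eqref{eq_noweight} with $\gamma=0$, it is not hit by any differential. Thus the product is non-zero in $H^D(U_m,\kk)$. Finally, in the exact sequence
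\[
\Ext^{D-1}_{U_m}(\ker\varepsilon,\kk)\to H^D(U_m,\kk)\to\Ext^D_{U_m}(K,\kk)
\]
the first term does not have the weight $-\chi$, again by \eqref{eq_noweight}.
\end{proof}

We now combine the two statements. Given integers $n\geq1$ and $s\geq0$, put $D=2nd$, fix exponents $j_1<\dots<j_D$ satisfying \eqref{eq_gaps}, and set
\begin{equation}\label{eq_constants}
m=j_D+1,\qquad R=R(n,s)=s+(Dh+2)p^m.
\end{equation}
Note that $p^{j_1}+\dots+p^{j_D}<p^m$. Cutting the sequence of exponents into $2n$ consecutive blocks of length $d$ gives $2n$ Demazure classes. Let $\Omega'\in H^{nd}(U_m,\kk)$ be the product of the first $n$ of them, and $\Omega''$ the product of the last $n$.

\begin{lemma}\label{lem_kill}
Let $K$ be $s$-small. Let $Y$ be a $G$-module having a filtration with at most $n$ factors, each of the form $\Delta(N_i)$ with $N_i$ acyclic, and put $\Sigma=\bigcup_i\wt(N_i)$. Let $a\leq nd$, and let $\eta\in\Ext^a_{U_m}(K,Y)$ be a weight vector whose weight has distance greater than $R$ from $\Sigma$. Then $\Omega'\eta=\Omega''\eta=0$.
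\end{lemma}
\begin{proof}
We multiply $\eta$ by the $n$ Demazure classes one at a time. Throughout this process the degree is at most $D$, and the weight moves by less than $p^m$ in total. So it stays at distance greater than $R-p^m$ from $\Sigma$.

Let $Y/Y'=\Delta(N_i)$ be the top factor of the filtration and let $\omega$ be the first class. By Proposition \ref{prop_local}, the image of $\omega\eta$ in $\Ext^{a+d}_{U_m}(K,\Delta(N_i))$ comes from $\Ext^{a+d}_{U_m}(K,Z)$, where the weights of $Z$ lie within distance $p^m$ of $\Sigma$. By Lemma \ref{lem_nonzero}(1), the weights of the latter group lie within distance $p^m+s+Dhp^m=R-p^m$ of $\Sigma$. Hence the image of $\omega\eta$ is zero, and $\omega\eta$ comes from a vector of the same weight in $\Ext^{a+d}_{U_m}(K,Y')$. We repeat the argument with $Y'$ and the next class. After at most $n$ steps the filtration is exhausted.
\end{proof}

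\section{Weyl Filtrations and Frobenius Twists}\label{sec_twists}

In this section, we determine when $\wl(M^{(t)})$ is bounded. The module $N_0$ in the following proposition is needed only in Section \ref{sec_stable}; until then it will be zero.

\begin{proposition}\label{prop_core}
For every $n\geq1$ there is a constant $C=C(n)$, depending only on $G$ and $n$, with the following property. Let $p^t>C$, and let
\[
g:M\to L(\mu),\qquad f:X\to M^{(t)}
\]
be homomorphisms of $G$-modules with $g^{(t)}\circ f\neq0$. Suppose that $X$ has a submodule $X_0\cong\Delta(N_0)$, where $N_0$ is acyclic and has no weight within distance $C$ of $p^t\mu$, and that $X/X_0$ has a Weyl filtration with fewer than $n$ factors.

Then there is a $\BB$-submodule $M'\subseteq M$ with $g(M')\neq0$ such that, for every weight $\xi$ of $M'$, the weight $p^t\xi$ lies within distance $C$ of $\Lambda^+\cup\wt(N_0)$.
\end{proposition}
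\begin{proof}
Define $s_0=0$ and $s_{i+1}=R(n,s_i)$, and put $C=2s_n$.

\emph{Step 1: choice of a scale.} Let $\nu=p^t\mu$, and let $\nu_l$ run through the highest weights of the Weyl factors of $X/X_0$. One of the $n$ intervals $(s_i,s_{i+1}]$ with $0\leq i<n$ contains none of the numbers $\|\nu_l-\nu\|$. Put $s=s_i$ for such an $i$, and use the data $D,m,R,\Omega',\Omega''$ attached to $(n,s)$ in Section \ref{sec_classes}. Thus every $\|\nu_l-\nu\|$ is either at most $s$ or greater than $R$. Since $p^m\leq R<p^t$, the group $U_m$ acts trivially on $M^{(t)}$.

Reordering the Weyl filtration, we find submodules $X_0\subseteq X_1\subseteq X_2\subseteq X$ such that
\begin{itemize}
\item $X_1/X_0$ is filtered by the $\Delta(\nu_l)$ with $\nu_l\geq\nu$ and $\|\nu_l-\nu\|>R$,
\item $X_2/X_1$ is filtered by the $\Delta(\nu_l)$ with $\nu_l\geq\nu$ and $\|\nu_l-\nu\|\leq s$,
\item $X/X_2$ is filtered by the $\Delta(\nu_l)$ with $\nu_l\not\geq\nu$.
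\end{itemize}
We have $\Hom_G(X_0,L(\nu))=\Hom_\BB(N_0,L(\nu))=0$, because $\nu\notin\wt(N_0)$. Hence neither $X_1$ nor $X/X_2$ has a non-zero map to $L(\nu)$. It follows that $g^{(t)}\circ f$ induces a surjection $\varphi:X_2/X_1\to L(\nu)$.

Choose $v\in X_2/X_1$ of weight $\nu$ with $\varphi(v)\neq0$. Each weight of the $\BB$-submodule generated by $v$ lies between $\nu$ and some $\nu_l$ with $\|\nu_l-\nu\|\leq s$. This submodule is therefore of the form $K\otimes\kk_\nu$ with $K$ an $s$-small module, where $\varepsilon$ sends the generator to $1$. We abbreviate $E^a(-)=\Ext^a_{U_m}(K,-)$. The inclusion of the submodule is an element $\iota\in E^0(X_2/X_1)$ of weight $\nu$, and $\varphi\circ\iota=\varepsilon\otimes\varphi(v)$.

\emph{Step 2: lifting.} The image of $\iota$ under the connecting map lies in $E^1(X_1)$ and has weight $\nu$. By Lemma \ref{lem_kill} applied to $X_1$, it is annihilated by $\Omega'$. Since connecting maps commute with cup products up to sign, $\Omega'\iota$ is the image of some $\eta\in E^{nd}(X_2)$.

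\emph{Step 3: the submodule.} As $\Omega''$ is a $\BB$-eigenvector,
\[
S:=\Omega''\cdot E^{nd}(X_2)
\]
is a $\BB$-submodule of $E^D(X_2)$. By Lemma \ref{lem_kill} applied to $X_2$, its weights lie within distance $R+p^m$ of $\Lambda^+\cup\wt(N_0)$. The map $f$ induces a $\BB$-homomorphism
\[
f_*:S\to E^D(M^{(t)})=E^D(\kk)\otimes M^{(t)}.
\]
The image of the adjoint map $E^D(\kk)^*\otimes S\to M^{(t)}$ is $(M')^{(t)}$ for some $\BB$-submodule $M'\subseteq M$, and $f_*(S)\subseteq E^D(\kk)\otimes(M')^{(t)}$. By Lemma \ref{lem_nonzero}(1), the weights of $E^D(\kk)$ have norm at most $R-2p^m$. So the weights of $(M')^{(t)}$ lie within distance $2R\leq C$ of $\Lambda^+\cup\wt(N_0)$.

Finally, the image of $\Omega''\eta\in S$ under $(\id\otimes g^{(t)})\circ f_*$ is
\[
\varphi_*(\Omega''\Omega'\iota)=(\Omega''\Omega'\varepsilon)\otimes\varphi(v),
\]
which is non-zero by Lemma \ref{lem_nonzero}(2). Therefore $g(M')\neq0$.
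\end{proof}

\begin{theorem}\label{thm_twists}
Let $M$ be a $G$-module.
\begin{enumerate}
\item If $M$ is generated by a $\BB$-submodule with only dominant weights, then $\wl(M^{(t)})\leq\dim M$ for all $t\geq0$.
\item Otherwise, $\wl(M^{(t)})\geq n$ whenever $p^t>3C(n)$. In particular, $\wl(M^{(t)})\to\infty$ as $t\to\infty$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $N$ be the largest $\BB$-submodule of $M$ with only dominant weights. If $N$ generates $M$, then $\Delta(N^{(t)})\to M^{(t)}$ is surjective, which proves (1).

Otherwise there is a surjection $g:M\to L(\mu)$ with $g(N)=0$. Suppose that $p^t>3C(n)$ and $\wl(M^{(t)})<n$. Proposition \ref{prop_core}, with $N_0=0$, gives a $\BB$-submodule $M'$ with $g(M')\neq0$. All weights of $M'$ are dominant by \eqref{eq_distance}. Hence $M'\subseteq N$, a contradiction.
\end{proof}

\section{Proof of the main result}\label{sec_main}

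The hypothesis on the rank enters only through the following lemma.

\begin{lemma}\label{lem_example}
Let $G$ be almost simple of rank at least two. Then there is a $G$-module $M$ with weights in the root lattice which is not generated by a $\BB$-submodule with only dominant weights.
\end{lemma}
\begin{proof}
The category of $G$-modules is not semisimple, so $H^1(G,V)\neq0$ for some $V$. Hence there is a non-split surjection $g:M\to\kk$. Passing to a direct summand, we may assume that the weights of $M$ lie in the root lattice.

Suppose that $M$ is generated by a $\BB$-submodule $N$ with only dominant weights. Then $N$ contains a vector $x$ of weight zero with $g(x)\neq0$. Let $\alpha$ be a simple root. As $\alpha$ has a neighbour in the Dynkin diagram, no positive multiple of $\alpha$ is dominant, and so $U_\alpha$ fixes $x$. Thus $x$ is fixed by a Borel subgroup of $\langle U_\alpha,U_{-\alpha}\rangle$, and hence by this whole group. These groups generate $G$, so $g$ splits, a contradiction.
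\end{proof}

\begin{theorem}\label{thm_main}
Let $G$ be almost simple of rank at least two, and let $c\geq1$. For all but finitely many finite saturated sets $\pi\subseteq\Lambda^+$ the following holds. If $A$ is Morita equivalent to $S(G,\pi)$ as a quasi-hereditary algebra, and its simple modules satisfy $\dim L_A(\lambda)\leq c\dim L(\lambda)$ for all $\lambda\in\pi$, then $A$ has no exact Borel subalgebra. This applies in particular to $S(G,\pi)$ itself and to its basic algebra.
\end{theorem}
\begin{proof}
Let $M$ be as in Lemma \ref{lem_example}. Fix a coset of the root lattice in the weight lattice. It contains a dominant weight $\varpi$ which is minuscule or zero. Put $V=\Delta(\varpi)$.

For $\nu\in\Lambda^+$, each weight $\xi$ of $\kk_\nu\otimes V^*$ is either dominant or satisfies $\langle\xi,\alpha^\vee\rangle=-1$ for some simple root $\alpha$. In the second case $R\ind_\BB^G\kk_{-\xi}=0$ by \cite[II.5.4]{Jantzen}. By the tensor identity, $\Delta(\nu)\otimes V^*=\Delta(\kk_\nu\otimes V^*)$ therefore has a Weyl filtration with at most $\dim V$ factors. Since $M^{(t)}$ is a quotient of $M^{(t)}\otimes V\otimes V^*$, we obtain
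\[
\wl(M^{(t)})\leq\dim V\cdot\wl(M^{(t)}\otimes V).
\]
By Theorem \ref{thm_twists}, we can thus choose $t$ such that $Y=M^{(t)}\otimes V$ satisfies $\wl(Y)>c\dim Y$.

Suppose that $\pi$ contains the dominant weights of $Y$. The $A$-module corresponding to $Y$ has dimension at most $c\dim Y$. By Lemma \ref{lem_cover}, an exact Borel subalgebra of $A$ would give $\wl(Y)\leq c\dim Y$, so there is none.

All weights of $Y$ lie in the chosen coset. As the root system is irreducible, each fundamental weight involves every simple root with a positive coefficient. So all but finitely many dominant weights in the coset are greater than every weight of $Y$, and the conclusion holds as soon as $\pi$ contains one of them. There are finitely many cosets. Hence every $\pi$ for which the conclusion fails is contained in one fixed finite set of weights.
\end{proof}

\begin{remark}
The proof does not use that $B$ is directed. It also gives a computable bound $r_0(n,p)$ beyond which $S(n,r)$ has no exact Borel subalgebra, although this bound is very large. Some bound is necessary, since $S(n,r)$ is semisimple for $r<p$. We do not determine the exceptional values of $r$, nor whether $r_0$ can be taken independent of $n$.
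\end{remark}

In rank one the situation is the opposite, by a direct construction.

\begin{proposition}\label{prop_rankone}
The Schur algebra $S=S(2,r)$ has an exact Borel subalgebra for every $r$.
\end{proposition}
\begin{proof}
The algebra $S$ contains the weight idempotents $1_\lambda$ for $\lambda=r,r-2,\dots,-r$ and the images $E^{(a)}$ of the divided powers of the positive root vector. It also contains a unit $w$, the image of a representative of the reflection, with $w1_\lambda=1_{-\lambda}w$. The universal property of Weyl modules gives
\begin{equation}\label{eq_weyl}
S1_\lambda\Big/\sum_{a>0}SE^{(a)}1_\lambda\cong\Delta(\lambda)\qquad(\lambda\geq0).
\end{equation}
Let $B_0$ be the span of the elements $E^{(a)}1_\lambda$ with $a,\lambda\geq0$. It is closed under multiplication. Put $e=\sum_{\lambda>0}1_\lambda$.

If $r$ is odd, then $1-e=wew^{-1}$, and
\[
B=B_0+wB_0+B_0w^{-1}+wB_0w^{-1}
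\]
is a unital subalgebra isomorphic to the algebra of $2\times2$ matrices over $B_0$. It is directed, with primitive idempotents $e_\lambda=1_\lambda$ for $\lambda>0$.

If $r$ is even, put $e_0=1-e$ and
\[
B=\kk e_0+eB_0+eB_0ew^{-1}.
\]
This is a unital subalgebra with $eBe=eB_0e$, $e_0B=\kk e_0$ and $eBe_0=eB_01_0+eB_0ew^{-1}$. It is directed, with primitive idempotents $e_0$ and $e_\lambda=1_\lambda$ for $\lambda>0$.

In both cases $S\otimes_BL_B(\lambda)=Se_\lambda/S\rad(B)e_\lambda\cong\Delta(\lambda)$ by \eqref{eq_weyl}. For $\lambda=0$, one uses here that $Sew^{-1}=\bigoplus_{\mu<0}S1_\mu$. Counting the spanning elements gives $\dim e_\lambda B\leq\lambda+1=\dim\Delta(\lambda)$. Since $\dim S=\sum_{\lambda\geq0}(\lambda+1)^2$, Lemma \ref{lem_count} applies.
\end{proof}

\section{The Stable Range}\label{sec_stable}

In this section, we consider $S(n,r)$ with $n\geq r$. The inequality $\wl(M)\leq\dim M$ is then too weak for our purposes. We compensate by showing that many simple modules of an exact Borel subalgebra would have to be large.

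\begin{theorem}\label{thm_stable}
There is an integer $t_0$, depending only on $p$, with the following property. Let $t\geq t_0$ and $r=(p+1)p^t$, and let $n\geq r$ satisfy $n\equiv p+1\pmod{r!}$. Then $S(n,r)$, with the dominance order, has no exact Borel subalgebra.
\end{theorem}
\begin{proof}
Put $b=p+1$. Let $C=C(b^b+1)$ be the constant of Proposition \ref{prop_core} for $G=\SL_b$, and choose $t_0$ with $p^{t_0}>3C$. Suppose that $B$ is an exact Borel subalgebra of $S(n,r)$. We label simple modules by partitions of $r$.

\emph{Step 1: counting Weyl factors.} Let $\mu$ have at least $b$ non-zero parts. Then so does every $\nu\leq\mu$. The Weyl group orbit of a partition with $l$ parts has cardinality divisible by $\binom nl$. For $b\leq l\leq r$, the quotient
\[
\binom nl\Big/\binom nb=\frac{(n-b)\cdots(n-l+1)}{(b+1)\cdots l}
\]
is an integer, because $r!$ divides $n-b$. Hence $\binom nb$ divides $\dim L(\mu)$. By Lemma \ref{lem_triangular} and induction on $\mu$, it also divides $\dim L_B(\mu)$.

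Apply Lemma \ref{lem_cover} to the module $((\kk^n)^{\otimes b})^{(t)}$, which has dimension $n^b$. We obtain a module with a Weyl filtration surjecting onto it, in which at most $n^b/\binom nb\leq b^b$ factors have a highest weight with exactly $b$ parts.

Now take the sum of the weight spaces for the weights supported in the first $b$ coordinates. This is an exact functor to polynomial $\GL_b$-modules. It sends $\Delta(\mu)$ to $\Delta(\mu)$ if $\mu$ has at most $b$ parts, and to zero otherwise \cite[6.5]{Green}. We get a surjection
\[
f:X\to M^{(t)},\qquad M=(\kk^b)^{\otimes b},
\]
where $X$ has a submodule $X_0$ filtered by modules $\Delta(\mu)$ with $\mu_b=0$, and $X/X_0$ has a Weyl filtration with at most $b^b$ factors. We view these as modules over $G=\SL_b$, while still writing weights as $b$-tuples.

\emph{Step 2: the submodule $X_0$.} For a polynomial module $Y$, let $N(Y)$ be the sum of the weight spaces with last coordinate zero. This is a $\BB$-submodule, and $N(-)$ is exact. Let $P\supseteq\BB$ be the parabolic subgroup attached to the first $b-2$ simple roots. If $\mu_b=0$, then $N(\Delta(\mu))$ is the Weyl module for the Levi factor of $P$, so $N(\Delta(\mu))^*=R\ind_\BB^P\kk_{-\mu}$. Since $R\ind_\BB^PV=V$ for every $P$-module $V$, transitivity of induction gives
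\[
R\ind_\BB^G\big(N(\Delta(\mu))^*\big)\cong R\ind_\BB^G\kk_{-\mu}=\Delta(\mu)^*.
\]
Thus $N(\Delta(\mu))$ is acyclic, and the natural surjection $\Delta(N(\Delta(\mu)))\to\Delta(\mu)$ is an isomorphism. By induction along the filtration, $N_0:=N(X_0)$ is acyclic and $\Delta(N_0)\cong X_0$.

\emph{Step 3: the contradiction.} Let $g:M\to\bigwedge^b\kk^b=L(0)$ be the canonical surjection, and write $\mathbf 1=(1,\dots,1)$. If a weight $\xi$ of $M$ has last coordinate $1$, then $p^t\xi$ has distance at least $p^t$ from $\wt(N_0)$, as one sees from the coefficient of the last simple root. In particular this holds for $\xi=\mathbf 1$, so Proposition \ref{prop_core} applies. Together with \eqref{eq_distance}, it gives a $\BB$-submodule $M'$ with $g(M')\neq0$ in which every weight with last coordinate $1$ is dominant.

Choose $x\in M'$ of weight $\mathbf 1$ with $g(x)\neq0$. Let $\alpha$ be the $i$-th simple root, where $i\leq b-2$. The weight $\mathbf 1+\alpha$ is not dominant and has last coordinate $1$, and $\mathbf 1+a\alpha\notin\wt(M)$ for $a\geq2$. Hence $x$ is fixed by $U_\alpha$, and so by $\langle U_\alpha,U_{-\alpha}\rangle$. It follows that the permutation matrix of the transposition $(i,i+1)$ acts on $x$ by $-1$. Write
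\[
x=\sum_{\sigma\in\mathfrak S_b}c_\sigma\,v_{\sigma(1)}\otimes\dots\otimes v_{\sigma(b)},
\]
where $v_1,\dots,v_b$ is the standard basis of $\kk^b$. Then $\sgn(\sigma)c_\sigma$ is constant on each coset $\mathfrak S_{b-1}\sigma$. These cosets have $p!$ elements, so $g(x)=\sum_\sigma\sgn(\sigma)c_\sigma=0$, a contradiction.
\end{proof}

\section{Blocks of Category $\cO$}\label{sec_O}

In this section, $\kk=\mathbb C$ and $A$ is the basic algebra of a block of category $\cO$ for a semisimple Lie algebra $\fg$. By \cite[Theorem 11]{Soergel}, every block is equivalent, as a highest weight category, to an integral block for a possibly different Lie algebra. We may therefore assume that the block is integral. It may be singular.

\subsection{Graded Verma modules}
We denote highest weights in the block by $x,y,z$, and Verma and dual Verma modules by $\Delta(x)$ and $\nabla(x)$. We use the following classical facts, for which see \cite{Humphreys}. The space $\Hom(\Delta(x),\Delta(y))$ has dimension at most one, its non-zero elements are injective, and it is non-zero exactly when $[\Delta(y):L(x)]\neq0$. In that case we write $x\leq y$. The algebra $A$ is quasi-hereditary for this order, and the block has a duality fixing the simple modules.

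By \cite{BGS}, the algebra $A$ has a Koszul grading, with $A_0=\bigoplus_x\mathbb Ce_x$. We grade $\Delta(x)$ so that it is generated in degree zero, and write $\Delta(x)\langle i\rangle$ for the shift generated in degree $i$. Extension groups of graded modules are denoted by $\ext$. Verma modules have linear projective resolutions \cite{ADL}. In particular, the kernel of $Ae_x\to\Delta(x)$ is generated in degree one.

This has two consequences for $x<y$. First, the map
\begin{equation}\label{eq_inject}
\ext^1(\Delta(x),\Delta(y)\langle1\rangle)\to\ext^1(\Delta(x),L(y)\langle1\rangle)=\Ext^1(\Delta(x),L(y))
\end{equation}
is injective, since $\rad\Delta(y)\langle1\rangle$ lives in degrees at least two. Second, the right hand side has dimension $\dim e_yA_1e_x=\dim\Ext^1(L(x),L(y))$. Using the duality, we obtain
\begin{equation}\label{eq_mu}
\dim e_x\Delta(y)_1=\dim\Ext^1(\Delta(x),L(y))=\dim\Hom(\rad\Delta(y),\nabla(x)).
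\end{equation}

For $x\leq y$, the embedding $\Delta(x)\to\Delta(y)$ is homogeneous of some degree $\delta(x,y)$, which is positive if $x<y$. Composing embeddings shows that
\begin{equation}\label{eq_additive}
\delta(x,z)=\delta(x,y)+\delta(y,z)\qquad(x\leq y\leq z).
\end{equation}

Let $s$ be a simple reflection, acting on weights by the dot action, and let $\fs\cong\mathfrak{sl}_2$ be the corresponding subalgebra. Call a module $\fs$-finite if it is a sum of finite-dimensional $\fs$-modules. The module $L(z)$ is $\fs$-finite exactly when $s\cdot z<z$. For $M$ in the block, let $\Theta M$ be the smallest submodule with $\fs$-finite quotient. Then $\Theta M=AeM$, where $e$ is the sum of the $e_z$ with $s\cdot z\geq z$, so $\Theta$ is also a functor on graded modules. The dual of $M/\Theta M$ consists of all $\fs$-finite vectors in the dual of $M$, since these form a $\fg$-submodule. Hence $\Theta$ is exact on sequences that split over $\fs$.

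\begin{lemma}\label{lem_sl2}
Suppose that $s\cdot z<z$.
\begin{enumerate}
\item Every surjection onto $\Delta(z)$ in the block splits over $\fs$.
\item $\Ext^1(Q,\Delta(z))=0$ for every $\fs$-finite module $Q$ in the block.
\item $\dim\Ext^1(\Delta(s\cdot z),L(z))=1$, $\delta(s\cdot z,z)=1$ and $\Theta\Delta(z)\cong\Delta(s\cdot z)\langle1\rangle$.
\end{enumerate}
\end{lemma}
\begin{proof}
Decomposing under the centre of the Levi subalgebra attached to $s$ writes every module in the block as a direct sum of integral objects of category $\cO$ for $\fs$. As an $\fs$-module, $\Delta(z)$ is the tensor product of an $\fs$-finite module and a dominant Verma module. So its summands are projective, which gives (1).

An indecomposable integral projective for $\mathfrak{sl}_2$ is either injective or a dominant Verma module, and in both cases $\Ext^1$ from a finite-dimensional module to it vanishes. So an extension of $Q$ by $\Delta(z)$ splits over $\fs$. Its $\fs$-finite vectors then form a $\fg$-stable complement to $\Delta(z)$, which gives (2).

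The weight $s\cdot z$ is maximal among the weights of $\rad\Delta(z)$ and has multiplicity one. Hence $\Hom(\rad\Delta(z),\nabla(s\cdot z))$ is one-dimensional. By \eqref{eq_mu}, so is $\Ext^1(\Delta(s\cdot z),L(z))$, and the unique composition factor $L(s\cdot z)$ of $\Delta(z)$ lies in degree one. Finally, $\Delta(z)/\Delta(s\cdot z)$ is $\fs$-finite while $L(s\cdot z)$ is not. This gives (3).
\end{proof}

The induction in the next proof is the familiar one for extensions between Verma modules, with $\Theta$ playing the role of a twisting functor.

\begin{lemma}\label{lem_linear}
Let $x<y$. Then $\ext^1(\Delta(x),\Delta(y)\langle1\rangle)$ has dimension at most one, and it vanishes unless $\delta(x,y)=1$.
\end{lemma}
\begin{proof}
We argue by induction on $y$, and may assume that the space is non-zero. By \eqref{eq_inject} and \eqref{eq_mu}, there is a non-zero map $\psi:\rad\Delta(y)\to\nabla(x)$. As $\Delta(y)$ is not simple, there is a simple reflection $s$ with $s\cdot y<y$.

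Suppose first that $s\cdot x\geq x$. The image of $\psi$ contains $L(x)$, so it is not $\fs$-finite. Hence $\psi$ is non-zero on $\Delta(s\cdot y)$, which forces $x=s\cdot y$. The claim follows from \eqref{eq_inject} and Lemma \ref{lem_sl2}(3).

Now suppose that $s\cdot x<x$. By Lemma \ref{lem_sl2}(1) and (3), the functor $\Theta$ induces a linear map
\[
\ext^1(\Delta(x),\Delta(y)\langle1\rangle)\to\ext^1(\Delta(s\cdot x),\Delta(s\cdot y)\langle1\rangle).
\]
An extension in its kernel splits over the submodule $\Theta\Delta(x)$. It therefore comes from $\Ext^1(\Delta(x)/\Theta\Delta(x),\Delta(y))$, which is zero by Lemma \ref{lem_sl2}(2). So the map is injective. Its target is thus non-zero, whence $s\cdot x<s\cdot y$. By induction, the target is one-dimensional and $\delta(s\cdot x,s\cdot y)=1$. Computing $\delta(s\cdot x,y)$ in two ways by \eqref{eq_additive} gives $\delta(x,y)=\delta(s\cdot x,s\cdot y)=1$.
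\end{proof}

\subsection{The classification}
Multiplicity free blocks were studied by Drozd and Mazorchuk \cite[Section 5]{DM}, and the easier implication below, existence, is close in spirit to their work.

\begin{theorem}\label{thm_O}
The basic algebra $A$ of a block of category $\cO$ has an exact Borel subalgebra if and only if $[\Delta(y):L(x)]\leq1$ for all $x,y$.
\end{theorem}
\begin{proof}
Let $B$ be an exact Borel subalgebra. The one-dimensional module $L(y)$ is simple over $B$, so $A\otimes_BL(y)$ is a standard module. It surjects onto $L(y)$, hence it is $\Delta(y)$. The surjection splits over $B$ by $v\mapsto1\otimes v$. Since $\Ext^1_A(\Delta(x),-)\cong\Ext^1_B(L_B(x),-)$, the map
\[
\Ext^1(\Delta(x),\Delta(y))\to\Ext^1(\Delta(x),L(y))
\]
is surjective. It respects the gradings, so \eqref{eq_inject} is surjective for all $x<y$.

By \eqref{eq_mu} and Lemma \ref{lem_linear}, each non-zero space $e_x\Delta(y)_1$ is now spanned by the generator of the submodule $\Delta(x)$. Thus the radical of every Verma module is a sum of Verma submodules. List the Verma submodules of $\Delta(y)$ as $\Delta(x_1),\dots,\Delta(x_l)$, with smaller ones first. The $x_i$ are distinct. The partial sums $\Delta(x_1)+\dots+\Delta(x_i)$ form a filtration of $\Delta(y)$ whose $i$-th factor is $L(x_i)$ or zero. Hence $\Delta(y)$ is multiplicity free.

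Conversely, suppose that all Verma modules are multiplicity free. For $y\leq z$, the space $e_y\Delta(z)$ is then one-dimensional and lies in degree $\delta(y,z)$. By graded BGG reciprocity, $Ae_x$ has a graded filtration with factors $\Delta(z)\langle\delta(x,z)\rangle$, one for each $z\geq x$. So for $x\leq y$, the space $e_yAe_x$ has a homogeneous basis indexed by the weights $z\geq y$, in degrees
\[
\delta(x,z)+\delta(y,z)=\delta(x,y)+2\delta(y,z).
\]
Its component $B_{yx}$ of degree $\delta(x,y)$ is therefore one-dimensional, and it is spanned by a lift of the generator of the factor $\Delta(y)$. By \eqref{eq_additive}, $B=\bigoplus_{x\leq y}B_{yx}$ is a subalgebra. It is directed, and
\[
A\otimes_BL_B(x)=Ae_x\Big/\sum_{y>x}AB_{yx}=\Delta(x).
\]
Finally, $\dim A=\sum_{x\leq y}\dim\Delta(y)=\sum_y\dim\Delta(y)\cdot\dim e_yB$, so Lemma \ref{lem_count} applies.
\end{proof}

In the principal block, the multiplicities are the values at $1$ of the Kazhdan--Lusztig polynomials \cite[Chapter 8]{Humphreys}. The non-zero ones all equal $1$ in rank at most two, but not in types $A_3$, $B_3$ and $C_3$. Every irreducible root system of rank at least three has a parabolic subsystem of one of these types. Hence the basic algebra of the principal block has an exact Borel subalgebra precisely when all simple factors of $\fg$ have rank at most two.

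\begin{thebibliography}{99}

\bibitem{ADL} I. Ágoston, V. Dlab and E. Lukács, \emph{Quasi-hereditary extension algebras}, Algebr. Represent. Theory 6 (2003), 97--117.

\bibitem{BGS} A. Beilinson, V. Ginzburg and W. Soergel, \emph{Koszul duality patterns in representation theory}, J. Amer. Math. Soc. 9 (1996), 473--527.

\bibitem{BK} M. Brion and S. Kumar, \emph{Frobenius splitting methods in geometry and representation theory}, Progr. Math. 231, Birkhäuser, 2005.

\bibitem{CPS} E. Cline, B. Parshall and L. Scott, \emph{Finite dimensional algebras and highest weight categories}, J. Reine Angew. Math. 391 (1988), 85--99.

\bibitem{CPSvdK} E. Cline, B. Parshall, L. Scott and W. van der Kallen, \emph{Rational and generic cohomology}, Invent. Math. 39 (1977), 143--163.

\bibitem{Conde} T. Conde, \emph{All quasihereditary algebras with a regular exact Borel subalgebra}, arXiv:2010.04139.

\bibitem{CDK} T. Conde, G. Dalezios and S. Koenig, \emph{Triangular decompositions: Reedy algebras and quasi-hereditary algebras}, arXiv:2411.12912.

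\bibitem{CK} T. Conde and J. Külshammer, \emph{Exact Borel subalgebras, idempotent quotients and idempotent subalgebras}, arXiv:2503.10461.

\bibitem{Donkin} S. Donkin, \emph{On Schur algebras and related algebras I}, J. Algebra 104 (1986), 310--328.

\bibitem{DM} Y. Drozd and V. Mazorchuk, \emph{Koszul duality for extension algebras of standard modules}, arXiv:math/0411528.

\bibitem{Green} J. A. Green, \emph{Polynomial representations of $\GL_n$}, Lecture Notes in Math. 830, Springer, 1980.

\bibitem{Humphreys} J. E. Humphreys, \emph{Representations of semisimple Lie algebras in the BGG category $\cO$}, Grad. Stud. Math. 94, Amer. Math. Soc., 2008.

\bibitem{Jantzen} J. C. Jantzen, \emph{Representations of algebraic groups}, second edition, Math. Surveys Monogr. 107, Amer. Math. Soc., 2003.

\bibitem{Koenig} S. König, \emph{Exact Borel subalgebras of quasi-hereditary algebras I}, with an appendix by L. Scott, Math. Z. 220 (1995), 399--426.

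\bibitem{Koenig99} S. König, \emph{Strong exact Borel subalgebras of quasi-hereditary algebras and abstract Kazhdan--Lusztig theory}, Adv. Math. 147 (1999), 110--137.

\bibitem{KKO} S. Koenig, J. Külshammer and S. Ovsienko, \emph{Quasi-hereditary algebras, exact Borel subalgebras, $A_\infty$-categories and boxes}, Adv. Math. 262 (2014), 546--592.

\bibitem{KM} J. Külshammer and V. Miemietz, \emph{Uniqueness of exact Borel subalgebras and bocses}, arXiv:2109.03586.

\bibitem{PSW} B. Parshall, L. Scott and J.-P. Wang, \emph{Borel subalgebras redux with examples from algebraic and quantum groups}, Algebr. Represent. Theory 3 (2000), 213--257.

\bibitem{RR} A. Rodriguez Rasmussen, \emph{Uniqueness up to inner automorphism of regular exact Borel subalgebras}, arXiv:2403.15580.

\bibitem{Soergel} W. Soergel, \emph{Kategorie $\cO$, perverse Garben und Moduln über den Koinvarianten zur Weylgruppe}, J. Amer. Math. Soc. 3 (1990), 421--445.

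\end{thebibliography}
\end{document}
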